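\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{specthm}{Spectral Convergence: Theorem}
\newtheorem{heatthm}[specthm]{Heat Kernel Convergence: Theorem}
\newtheorem{techthm}[specthm]{Technical Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Heat Kernels, Asymptotically Conic Convergence\\ and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

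\begin{abstract}
Gluing a shrinking asymptotically conic space into a conic singularity produces a degenerating family of closed manifolds. Rowlett's heat kernel convergence theorem asserts that the heat kernels of geometric Laplacians on such a family have a full polyhomogeneous expansion. We give a short proof which uses no operator calculus and no prior description of the limiting heat kernels. One barrier function yields a uniform conormal estimate, and commuting with radial vector fields turns this estimate into expansions.

The original statement needs correction: its heat space lacks a face, and some of its leading terms and error bounds fail on a flat torus. We prove the corrected statement for all geometric Laplacians in dimension $n\ge3$, show by example why the corrections are needed, and deduce convergence of the spectrum.
\end{abstract}

\section{Introduction}

For degenerating manifolds with a lower Ricci bound, Cheeger and Colding \cite{cc} proved that the scalar eigenvalues converge, and Ding \cite{ding} did the same for the heat kernels at positive times. Complete expansions call for an explicit model of the degeneration, as in the work of McDonald \cite{mcd} and of Mazzeo and Melrose \cite{mm}. Rowlett \cite{row} studied \emph{asymptotically conic (ac) convergence}, in which the tip of a conic manifold $M_0$ is replaced by an ac space $Z$ scaled by a factor $\ep\to0$. Her main result, Theorem 2 of \cite{row}, asserts that the heat kernel is polyhomogeneous on a manifold with corners, the \emph{acc heat space}.\footnote{We refer throughout to the preprint of January 2007. The journal version was revised, and we have not compared it in detail. As we recall, it already contains a face labelled $F_{1010,2}$.} Her argument is a parametrix construction resting on several heat calculi and their composition rules.

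Sher \cite{sher2} observed that some details of that construction appear to be incorrect. He proved an expansion for the scalar heat \emph{trace} when the gluing region is exactly conic. His proof uses Mooers' description of the conic heat kernel \cite{moo} and the long time heat kernel of $Z$ \cite{sher1}, which comes from the low energy resolvent of \cite{gh}. The closest construction of a full kernel known to us is that of Albin, Rochon and Sher \cite[Theorem 6.6]{ars}, for Hodge Laplacians under a related degeneration to wedge metrics. It solves a model problem at each face, proves a composition theorem, and sums a Volterra series.

Here we estimate the true heat kernel directly and show that it has expansions. Apart from the classical local parametrix, no model problem is solved. There are no triple spaces, pushforwards or Volterra series, and the structure of the heat kernels of $M_0$ and $Z$ is not an input. The operators are those of \cite{row}.

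\begin{definition}
A \emph{geometric Laplacian} is an operator $\Delta=\nabla^*\nabla+R$ on a Hermitian bundle $E$, with $\nabla$ a unitary connection and $R\ge0$ a self-adjoint endomorphism.
\end{definition}

In both theorems $n\ge3$, and $(M_\ep,g_\ep,\Delta_\ep)$ is a family of closed $n$-manifolds with geometric Laplacians which converges asymptotically conically, as defined in Section 2. The limit operators $\Delta_0$ on $M_0$ and $\Delta_Z$ on $Z$ are given their Friedrichs extensions. The heat kernels $H=H_\ep$, $H_0$ and $H_Z$ are taken with respect to Riemannian volume.

\begin{specthm}\label{spec}
The spectrum of $\Delta_0$ is discrete. For each $j$, the $j$th eigenvalue of $\Delta_\ep$, counted with multiplicity, converges to that of $\Delta_0$.
\end{specthm}

The main theorem refers to the heat space $\cH$ of Section 3, built over an arbitrary time interval $[0,T]$. The number $\gamma_0$ is the least non-negative indicial root of the cone. For a section $v$ on $M_0$, we write $\cE v$ for the polyhomogeneous $\Delta_Z$-harmonic section on $Z$ such that $r^{\gamma_0}\cE v$ and $x^{-\gamma_0}v$ have the same boundary value, where $x$ and $r$ define the boundaries of $M_0$ and $\bar Z$. Its existence and uniqueness in the cases below are part of the theorem. On kernels, $\cE$ acts in the first variable and $\cE'$ in the second.

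\begin{heatthm}\label{main}\hfill
\begin{enumerate}
\item[(i)] $H_\ep$ is polyhomogeneous on $\cH$ and vanishes to infinite order at the temporal face.
\item[(ii)] Its leading terms at the faces over $\ep=0$ are given by
\begin{align*}
H_\ep&\to H_0(z,z',t) &&\text{at }F_{0101},\\
\ep^{n}H_\ep&\to H_Z(z,z',\tau),\quad \tau=t/\ep^2, &&\text{at }F_{1010,2},\\
\ep^{-\gamma_0}H_\ep&\to\cE H_0,\ \ \cE'H_0 &&\text{at }F_{1001},\ F_{0110}\text{ respectively},\\
\ep^{-2\gamma_0}H_\ep&\to\cE\cE'H_0 &&\text{at }F_{1010}.
\end{align*}
The convergence is uniform up to the corners and down to $t=0$: in the notation of Section 3, $(c\rho_d)^n(xx'/c^2)^{-\gamma_0}H_\ep$ is continuous on $\cH$.
\item[(iii)] Let $Q_\ep$ be the local parametrix \eqref{Q}. For each $N$, the sum of $Q_\ep$ and finitely many terms of the expansions of $H_\ep-Q_\ep$ approximates $H_\ep$ within $C_{N,T}(\ep t)^N$ on all of $M_\ep^2\times(0,T]$. For $z,z'$ in a compact subset $K$ of the interior of $M_0$,
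\[
|H_\ep-(H_0+Q_\ep-Q_0)|\le C_{K,N}\,\ep\,\ell(\ep)\,t^N\qquad\text{for all }t>0,\ N\ge1,
\]
where $\ell=1$ if $n\ge4$ and $\ell=|\log\ep|$ if $n=3$.
\end{enumerate}
\end{heatthm}

\noindent\textbf{Remarks}
\begin{enumerate}
\item Theorem 2 of \cite{row} is false as printed, and Theorem \ref{main} differs from it in three ways. Appendix A gives an example for each.
\begin{enumerate}
\item The heat space of \cite{row} lacks the face $F_{1010,2}$, where $t\sim\ep^2$, and polyhomogeneity fails without it. The heat kernel of $Z$ appears on this face, in place of the $b$-heat kernel at $F_{1010}$.
\item The order at the side faces $F_{1001}$, $F_{0110}$ can be $0$. The printed order $2$ holds when $\gamma_0\ge2$.
\item The printed error bound $C_N\ep t^N$ cannot hold for all time with $N=0$, and the factor $\ell$ cannot be dropped when $n=3$.
\end{enumerate}
\item Theorem \ref{spec} is Theorem 1 of \cite{row}, without the hypothesis on the nullspace of $\Delta_Z$.
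\item The ingredients are known. The blowup of $\ep=t=0$ is used in \cite{mr,sher2}. Testing for expansions with radial vector fields is due to Melrose \cite{mel92}. The Mellin argument in Lemma \ref{match} goes back to Kondrat'ev \cite{kon}; see also \cite{edge,mel93}. Alternating between two faces is the scheme of compound asymptotic expansions \cite{mnp}. Weighted sup norms and the maximum principle both occur in \cite{row}, the latter to bound an error term. Our contribution is to obtain all the expansions from one a priori estimate and the symmetry of the kernel.
\end{enumerate}

Sections 2 and 3 describe the geometry, and Section 4 proves the a priori estimate. Theorem \ref{main} is proved in Section 5, and Theorem \ref{spec} is deduced from it in Section 6.

\section{Asymptotically Conic Convergence}

Let $M_0$ and $\bar Z$ be compact $n$-manifolds with the same boundary $Y$, and with interiors $M_0^\circ$ and $Z$. No component of $Z$ is compact. The interiors carry metrics which near $Y$ have the form
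\[
g_0=dx^2+x^2h_0(x),\qquad g_Z=\frac{dr^2}{r^4}+\frac{h_Z(r)}{r^2},
\]
where $h_0$, $h_Z$ are smooth families of metrics on $Y$ and $h_0(0)=h_Z(0)=h$.

Gluing by $x=\ep/r$ gives closed manifolds $M_\ep$ for $0<\ep\le\ep_0<1$. Together with $M_0$ and $\bar Z$ they make up the \emph{acc single space} $\cS$ of \cite{row}. This is a compact manifold with corners on which $x$ and $r$ extend to defining functions of the faces
\[
\bar Z=\{x=0\},\qquad M_0=\{r=0\},\qquad\text{with }M_\ep=\{xr=\ep\}.
\]
A neighborhood of the corner $Y$, called the \emph{neck}, has product coordinates $(x,r,y)$. A \emph{$b$-vector field} on $\cS$ is a smooth field tangent to $\bar Z$ and $M_0$. It is \emph{vertical} if it annihilates $\ep$. The vertical fields are the sections of a bundle extending $TM_\ep$, which is spanned in the neck by the $\partial_{y_i}$ and
\[
D=x\partial_x-r\partial_r .
\]

\begin{definition}\label{acc}
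The family $(M_\ep,g_\ep,\Delta_\ep=\nabla^*\nabla+R)$ \emph{converges asymptotically conically} if
\begin{enumerate}
\item $x^{-2}g_\ep$ extends to a smooth metric on the vertical bundle of $\cS$, equal to $x^{-2}g_0$ over $M_0$ and to $r^2g_Z$ over $\bar Z$;
\item the Hermitian bundle $E$, the connection $\nabla$ and $x^2R$ extend smoothly to $\cS$.
\end{enumerate}
\end{definition}

For example, one may take $g_\ep=dx^2+x^2(h_0(x)+h_Z(r)-h)$ in the neck, with bundles pulled back from $Y$ there. This is the situation intended in \cite[Definition 6]{row}, where the displayed tensor counts the common cone twice.

The operator $x^2\Delta_\ep$ is an elliptic combination of vertical fields with coefficients smooth on $\cS$. It restricts to $x^2\Delta_0$ on $M_0$ and to $r^{-2}\Delta_Z$ on $\bar Z$. In the neck, modulo terms whose coefficients vanish at $x=r=0$,
\begin{equation}\label{ind}
x^2\Delta_\ep\equiv I(D),\qquad I(\zeta)=A-\zeta(\zeta+n-2),\qquad A=\nabla_Y^*\nabla_Y+(x^2R)|_Y\ge0 .
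\end{equation}
The poles of $I(\zeta)^{-1}$ are the \emph{indicial roots}. By the spectral theorem for $A$, they are real and discrete, and $I(\zeta)^{-1}$ is uniformly bounded on each Sobolev space of $Y$ when $\re\zeta$ is bounded and $|\im\zeta|$ is large.

\section{Geometric Preliminaries}

\subsection{The acc double space}

Let $z,z'$ be points of the same $M_\ep$, and mark functions of $z'$ with a prime. Since $xr=x'r'$, we may put
\[
p=x+x',\qquad q=r+r',\qquad \theta=\frac xp=\frac{r'}q,\qquad\theta'=1-\theta .
\]
Away from $Y\times Y$ the set $\{xr=x'r'\}\subset\cS^2$ is a manifold with corners. For instance, near $\ep=0$ it is locally $\cS\times M_0^\circ$ where $x'>0$, and locally $\cS\times Z$ where $r'>0$. Near $Y\times Y$ we resolve it by taking $(p,q,\theta,y,y')$, $0\le\theta\le1$, as coordinates. The result is the double space $\cD$, with boundary defining functions $p,q,\theta,\theta'$.

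\subsection{The acc heat space}

Let $X$ be the parabolic blowup of $\cD\times[0,T]$ at $\{p=t=0\}$. Thus $(p,t)$ are replaced by
\[
c=(p^2+t)^{1/2},\qquad a=p/c\in[0,1],
\]
and
\begin{equation}\label{mono}
x=ca\theta,\quad x'=ca\theta',\quad r=q\theta',\quad r'=q\theta,\quad \ep=caq\theta\theta'.
\end{equation}
There are five faces over $\ep=0$. As in \cite{row}, the subscripts record which of $x,r,x',r'$ vanish.

\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Face $F$ & Defining function $\rho_F$ & Interior\\
\hline
$F_{0101}$ & $q$ & $M_0^\circ\times M_0^\circ\times(0,T)_t$\\
$F_{1001}$ & $\theta$ & $Z\times M_0^\circ\times(0,T)_t$\\
$F_{0110}$ & $\theta'$ & $M_0^\circ\times Z\times(0,T)_t$\\
$F_{1010}$ & $a$ & $Z\times Z\times(0,T)_t$\\
$F_{1010,2}$ & $c$ & $Z\times Z\times(0,\infty)_\tau$\\
\hline
\end{tabular}
\end{center}

The letters $F$ and $G$ always denote faces in this table. The \emph{temporal face} has defining function $t/c^2$. The heat space $\cH$ is the parabolic blowup of $X$ along the diagonal in the temporal face, and $\rho_d$ defines the resulting face. All of the analysis takes place on $X$.

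In \cite{row} the corners $\{p=q=t=0\}$ and $\{p=q=0\}$ are blown up instead of $\{p=t=0\}$. If the missing blowup is added to that space, then $c,a,q,\theta,\theta'$ and $t/c^2$ lift to products of its defining functions. So Theorem \ref{main}(i) holds there as well.

\subsection{The lifted heat operator}

Let $\cV$ be the smooth vector fields on $X$ tangent to the five faces. They need not be tangent to the temporal face. Let $\Diff$ be the algebra of operators on sections of $E\boxtimes E^*$ generated by smooth endomorphisms and covariant derivatives along $\cV$. Over $C^\infty(X)$, the space $\cV$ is spanned by the set $\cW$ of fields
\[
V+V',\qquad x^2\partial_t,\qquad x'^2\partial_t,\qquad t\partial_t ,
\]
where $V,V'$ are $b$-vector fields on $\cS$, acting in $z$ and $z'$, such that $V\log\ep=V'\log\ep$ is constant. Indeed, near $Y\times Y$ the fields $V+V'$ include $\partial_{y_i}$, $\partial_{y'_i}$, $p\partial_p$, $q\partial_q$ and
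\begin{equation}\label{D}
D=\theta\,p\partial_p-\theta'q\partial_q+\theta\theta'\partial_\theta ,
\end{equation}
so they span the $b$-vector fields of $\cD$ there, as they clearly do elsewhere. On $X$ we have $p\partial_p+2t\partial_t=c\partial_c$ and $2c^2\partial_t=c\partial_c-a\partial_a$, and $c^2/(x^2+x'^2+t)$ is smooth and positive.

We work with the operator
\[
P=x^2(\partial_t+\Delta_\ep),\qquad\text{acting in }(z,t).
\]
It lies in the subalgebra $\cL\subset\Diff$ generated by $x^2\partial_t$, the vertical derivatives in $z$, and the smooth endomorphisms of $E$ over $\cS$ acting in $z$. Checking on generators gives
\begin{equation}\label{norm}
[\cW,\cL]\subset\cL .
\end{equation}

We call $(F,G)=(F_{1001},F_{0101})$ and $(F_{1010},F_{0110})$ the \emph{matching pairs}. For each, $F\cap G$ is a product $Y\times\Omega$, with $z\in Y$ and $\Omega$ parametrized by $(z',t)$. Near this corner,
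\begin{equation}\label{corner}
P\equiv I(\rho_F\partial_{\rho_F}-\rho_G\partial_{\rho_G})\quad\text{modulo }\ \rho_F\Diff+\rho_G\Diff .
\end{equation}
To see this, note from \eqref{mono} that $\rho_F$ divides $x$, that $\rho_G$ divides $r$, and that $x^2\partial_t=(a\theta)^2c^2\partial_t\in\rho_F\cV$. The field $D$ annihilates $y,z',t$, and by \eqref{D} it satisfies $D\log\rho_F=1$ and $D\log\rho_G=-1$ on the corner. Now apply \eqref{ind}.

\section{Analytic Preliminaries}

\subsection{Polyhomogeneous conormal sections}

A \emph{weight} $w$ is a product of real powers of $c,a,q,\theta,\theta'$. A section is \emph{flat} if it is smooth where $\ep>0$ and vanishes there to infinite order at $t=0$. Let $\cA(w)$ be the space of flat sections $v$ such that
\[
Bv=O(\ep^{-\sigma}w)\qquad\text{for all }B\in\Diff\text{ and all }\sigma>0 .
\]
The factor $\ep^{-\sigma}$ absorbs logarithms. Since $c^2\partial_t\in\cV$, Taylor's theorem improves these bounds by any power of $t/c^2$. Define $\cA_F(w)$ on a face $F$ in the same way, deleting $\rho_F$ from $w$ and $\ep$.

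Fix collars of the boundary hypersurfaces of $X$, and identifications of the bundle along them, which are compatible at the corners. Let $V_F\in\cV$ equal $\rho_F\partial_{\rho_F}$ on the collar of $F$. Then
\begin{equation}\label{central}
[V_F,\Diff]\subset\rho_F\Diff .
\end{equation}
Throughout, $\chi$ is a cutoff with small support which equals $1$ near $0$, and $\pi$ is a monic polynomial with real roots.

Write $\rho=\rho_F$, and let $s$ be the exponent of $\rho$ in $w$. An \emph{$m$-expansion} of $v\in\cA(w)$ at $F$, relative to $w$, is a relation
\begin{equation}\label{exp}
v-\chi(\rho)\sum_{\gamma,k}\rho^\gamma(\log\rho)^k\,v_{\gamma k}\in\cA(\rho^mw),\qquad v_{\gamma k}\in\cA_F(w),
\end{equation}
where the sum is finite and $s\le\gamma<s+m$. The coefficients are determined by $v$. Let $\cP_F$ consist of the sections which have $m$-expansions at $F$ for all $m$, relative to some fixed weight. By Taylor's theorem $\cP_F$ is independent of the collars, and is preserved by $\Diff$ and by multiplication by weights. These definitions and the next lemma apply equally to sections over a face.

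\begin{lemma}\label{ode}
Let $v\in\cA(w)$.
\begin{enumerate}
\item[(a)] $v$ has an $m$-expansion at $F$ if and only if $\pi(V_F)v\in\cA(\rho^mw)$ for some $\pi$.
\item[(b)] If $v\in\cP_F$, then $v$ has $m$-expansions relative to the given $w$, for all $m$.
\item[(c)] If $v\in\cP_F\cap\cP_G$, then its coefficients at $F$ belong to $\cP_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum in \eqref{exp} is annihilated near $F$ by some $\pi(V_F)$. For the converse, by induction on the degree of $\pi$, it suffices to expand $v$ when $(V_F-\gamma)v$ has an $m$-expansion. Each explicit term of that expansion has a preimage under $V_F-\gamma$ which is a finite sum of such terms. The remainder $g$ has the preimage
\[
\rho^\gamma\int_{\rho_0}^\rho\eta^{-\gamma}g(\eta,\cdot)\,\frac{d\eta}\eta .
\]
This lies in $\cA(\rho^mw)$ on the collar if we take $\rho_0=0$ for $\gamma<s+m$ and $\rho_0>0$ otherwise. What remains of $v$ is a homogeneous solution $\rho^\gamma v_\gamma$. Evaluation at a fixed $\rho$ shows that $v_\gamma\in\cA_F(w)$, and $v_\gamma=0$ if $\gamma<s$.

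(b) Every weight is $O(\ep^{-M}w)$ for some $M$. So there is an $M$ such that, for every $m_1>m$, some $\pi(V_F)v$ lies in $\cA(\rho^{m_1}\ep^{-M}w)$. It also lies in $\cA(w)$. A geometric mean of the two bounds puts it in $\cA(\rho^m\ep^{-Mm/m_1}w)$. By (a), $v$ has expansions of all orders relative to $\ep^{-\sigma}w$, for every $\sigma>0$. The coefficients do not depend on $\sigma$, so (b) follows.

(c) Choose $\pi$ with $\pi(V_G)v\in\cA(\rho_G^mw)$. This section is in $\cP_F$, so by (b) its coefficients $\pi(V_G)v_{\gamma k}$ lie in $\cA_F(\rho_G^mw)$. Apply (a) on $F$.
\end{proof}

Consequently a section lying in all five spaces $\cP_F$ has joint expansions at the corners. It is polyhomogeneous on $X$ in the usual sense \cite{mel92,edge}, and it vanishes to infinite order at the temporal face.

\subsection{Matching at a corner}

\begin{lemma}\label{match}
Let $F,G$ be a matching pair, in either order, and put $\cP=\cP_F\cap\cP_G$. Suppose that $v\in\cA(w)$ has an $m$-expansion at $F$ with $m\le1$, and that $Pv\in\cP$. Then $v\in\cP+\cA(\rho_F^mw)$.
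\end{lemma}

\begin{proof}
We must show that the coefficients $v_{\gamma k}$ lie in $\cP_G$. On the collar of $F$ write $P\equiv P_F(V_F)$ modulo $\rho_F\Diff$, where $P_F(\zeta)$ is a polynomial whose coefficients are operators on $F$. Since $m\le1$, comparing coefficients gives
\[
\sum_{j\ge k}\binom jk P_F^{(j-k)}(\gamma)\,v_{\gamma j}=(Pv)_{\gamma k}.
\]
The right side is in $\cP_G$ by Lemma \ref{ode}(c). By descending induction on $k$, it suffices to prove that $\psi\in\cA_F(w)$ and $P_F(\gamma)\psi\in\cP_G$ imply $\psi\in\cP_G$.

By \eqref{corner}, $P_F(\gamma)\equiv I(\pm(\gamma-V_G))$ modulo $\rho_G\Diff$ near $G$. Lemma \ref{ode} therefore gives a $\pi$ such that $\psi_1=\chi(\rho_G)\pi(V_G)\psi$ satisfies
\[
I(\pm(\gamma-V_G))\,\psi_1\in\cA_F(\rho_Gw).
\]
Let $s'$ be the exponent of $\rho_G$ in $w$. The Mellin transform $\hat\psi_1(\zeta)=\int\rho_G^{-\zeta}\psi_1\,d\rho_G/\rho_G$, with values in conormal sections on $Y\times\Omega$, is holomorphic and rapidly decreasing on vertical lines for $\re\zeta<s'$. The same holds for $I(\pm(\gamma-\zeta))\hat\psi_1$ in $\re\zeta<s'+1$. Let $\pi_1$ cancel the poles of $I(\pm(\gamma-\zeta))^{-1}$ in $[s',s'+1]$. This inverse acts on $Y$ alone, so $\pi_1\hat\psi_1$ is holomorphic and rapidly decreasing for $\re\zeta<s'+1$. Mellin inversion gives $\pi_1(V_G)\psi_1\in\cA_F(\rho_Gw)$.

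By Lemma \ref{ode}(a), $\psi$ has a $1$-expansion at $G$. Its remainder satisfies the same hypotheses as $\psi$, with $\rho_Gw$ in place of $w$. Repeating the argument gives $\psi\in\cP_G$.
\end{proof}

\subsection{The maximum principle}

Let $\Delta^{\rm sc}\ge0$ be the scalar Laplacian, and put $P^{\rm sc}=x^2(\partial_t+\Delta_\ep^{\rm sc})$. For a section $v$ and functions $J,b\ge0$ on $M_\ep\times[0,T]$,
\begin{equation}\label{max}
v|_{t=0}=0,\quad |(P+J)v|\le(P^{\rm sc}+J)b\qquad\Longrightarrow\qquad|v|\le b .
\end{equation}
This is the usual consequence of Kato's inequality \cite{hsu}. Put $v_\eta=(|v|^2+\eta^2)^{1/2}$. Since $R\ge0$ and $|\nabla v_\eta|\le|\nabla v|$, we have $v_\eta P^{\rm sc}v_\eta\le\re\langle Pv,v\rangle$. Hence $(P^{\rm sc}+J)(v_\eta-\eta)\le|(P+J)v|$. Apply the scalar maximum principle and let $\eta\to0$. Taking $J=0$ and $b=b(t)$ gives in particular
\begin{equation}\label{sup}
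\sup|v(t)|\le\int_0^t\sup|x^{-2}Pv(t_1)|\,dt_1 .
\end{equation}

The next lemma supplies the barrier. It depends on the assumption $n\ge3$.

\begin{lemma}\label{barrier}
There are constants $\Lambda,\kappa>0$ and a smooth positive function $\beta$ on $\cS$ such that $\phi=e^{\Lambda t}\beta x^{-1/2}$ satisfies $P^{\rm sc}\phi\ge2\kappa\phi$.
\end{lemma}

\begin{proof}
On $Z$ we have $\Delta_Z^{\rm sc}r^{1/2}=\big(\tfrac{2n-5}4+O(r)\big)r^{5/2}$, which is positive for $r\le r_0$, say. Let $\Phi$ be smooth and concave, equal to the identity near $0$, with $\Phi'>0$ on $[0,r_0^{1/2})$ and $\Phi'=0$ beyond. Then $\Delta^{\rm sc}_Z\Phi(r^{1/2})\ge0$, with strict inequality where $r<r_0$. By solving a Dirichlet problem on a large compact domain and cutting off, we find $\psi_1\in C_c^\infty(Z)$ with $\Delta_Z^{\rm sc}\psi_1=1$ near $\{r\ge r_0\}$. For small $\eta>0$, the function $\psi=\Phi(r^{1/2})+\eta\psi_1$ is positive, equals $r^{1/2}$ near infinity, and has $\Delta_Z^{\rm sc}\psi>0$.

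Extend $r^{-1/2}\psi$ to a smooth positive function $\beta$ on $\cS$. Then $x^2\phi^{-1}\Delta^{\rm sc}_\ep\phi$ is smooth on $\cS$. On the compact face $\bar Z$ it equals $r^{-2}\psi^{-1}\Delta_Z^{\rm sc}\psi$, which is positive up to the boundary. So it has a positive lower bound for small $x$. Adding $\Lambda x^2$, with $\Lambda$ large, gives a positive lower bound everywhere.
\end{proof}

\subsection{A uniform conormal estimate}

Put $w_0=(x'/x)^{1/2}=(\theta'/\theta)^{1/2}$.

\begin{techthm}\label{est}
There is a $\delta\in(0,1]$ with the following property. Let
\[
w=w_0\,\theta^\alpha c^\nu (x')^\mu (r')^\lambda,\qquad 0\le\alpha\le\delta,\quad\nu,\mu,\lambda\in\R,
\]
and let $v$ be flat with $Pv\in\cA(w)$. If $\nu<0$, assume also that $a^2v\in\cA(w)$. Then $v\in\cA(w)$.
\end{techthm}

\begin{proof}
Fix $\sigma>0$ and put $\tilde w=\ep^{-\sigma}w$.

\emph{The bound on $v$.} Vertical derivatives of $\log\theta$ and $\log\phi$ are bounded. So if $\delta$ is small, $P^{\rm sc}(\phi\theta^\alpha)\ge\kappa\phi\theta^\alpha$. For constants $\Lambda_1\ge1$ and $\Lambda_2\ge0$ put
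\[
\tilde c=(x^2+x'^2+\Lambda_1t)^{1/2},\qquad b=\phi\,\theta^\alpha\tilde c^{\,\nu},\qquad J=\Lambda_2\,x^2/\tilde c^2 .
\]
The first two vertical derivatives of $\log\tilde c$ are $O(x^2/\tilde c^2)$, uniformly in $\Lambda_1$. Therefore
\[
(P^{\rm sc}+J)b\ge\Big(\kappa+\big(\tfrac12\nu\Lambda_1+\Lambda_2-C(|\nu|+\nu^2)\big)\frac{x^2}{\tilde c^2}\Big)b ,
\]
with $C$ independent of $\Lambda_1$ and $\Lambda_2$. If $\nu\ge0$, take $\Lambda_2=0$ and $\Lambda_1$ large. If $\nu<0$, take $\Lambda_1=1$ and $\Lambda_2$ large, and note that $J=O(a^2)$. In both cases $(P^{\rm sc}+J)b\ge\kappa b$ and $(P+J)v=O(\tilde w)$. Now $\tilde w$ is comparable to $b$ times a function of $(z',\ep)$, and such a function is a constant for $P$. Hence \eqref{max} gives $v=O(\tilde w)$.

\emph{Derivatives in $\cL$.} Extend $v$ by zero to $t<0$. Around a point $(z_0,t_0)$, divide lengths by $x(z_0)$ and times by $x(z_0)^2$. By Definition \ref{acc}, on a backward cylinder of fixed size $P$ becomes uniformly parabolic, with coefficients uniformly bounded in every $C^k$. On the part $t\ge0$ of the cylinder, $\tilde w$ varies by a bounded factor. Interior parabolic estimates thus give
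\begin{equation}\label{int}
v=O(\tilde w),\quad\cL Pv=O(\tilde w)\qquad\Longrightarrow\qquad\cL v=O(\tilde w),
\end{equation}
where $\cL$ stands for each of its elements.

\emph{All derivatives.} Let $v_k=W_1\cdots W_kv$ with $W_i\in\cW$. This section is flat, and $a^2v_k=O(\tilde w)$ if $\nu<0$. By \eqref{norm}, $Pv_k-W_1\cdots W_kPv$ is a sum of elements of $\cL$ applied to shorter products of the same kind. By induction on $k$, we have $\cL Pv_k=O(\tilde w)$, and the two preceding steps give $\cL v_k=O(\tilde w)$. Since $\cW$ spans $\cV$, the proof is complete.
\end{proof}

\section{Heat Kernel Convergence}

We now prove Theorem \ref{main}. We remove the singularity on the diagonal, expand what is left, identify the leading terms, and estimate the error.

\subsection{The local parametrix}

Near the diagonal of $\cD$, the projection to $z'\in\cS$ is a fibration. Over the neck its fibers have coordinates $(\log(x/x'),y)$. The metrics $x'^{-2}g_\ep$ and operators $x'^2\Delta_\ep$ form a smooth family on these fibers, with compact parameter space $\cS$. Let $d$ be the fiber distance from $z$ to $z'$, and put $\hat t=t/x'^2$.

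We use the classical local construction \cite[\S2.5]{bgv}. The heat equation of a Laplace-type operator has a formal solution $(4\pi\hat t)^{-n/2}e^{-d^2/4\hat t}\sum_j\hat t^j\Psi_j$ near the diagonal, with initial value the delta distribution. The $\Psi_j$ are obtained by successive integrations along geodesics, so they are smooth in parameters. By Borel's lemma choose a smooth $\Psi$ with this Taylor series in $\hat t$, and set
\begin{equation}\label{Q}
Q=Q_\ep=x'^{-n}\,\chi(\hat t)\,\chi(d)\,(4\pi\hat t)^{-n/2}e^{-d^2/4\hat t}\,\Psi .
\end{equation}
On the support of $Q$ we have $t\le x'^2$, and $a,\theta,\theta'$ are bounded below. The section $(c\rho_d)^nQ$ is smooth on $\cH$ and vanishes to infinite order at the temporal face. Moreover $f=-x'^nPQ$ is flat and is smooth on $X$. Put
\[
u=x'^n(H-Q),\qquad\text{so that}\qquad Pu=f .
\]
For $\ep>0$, $u$ solves a heat equation on a closed manifold with zero initial value and flat source, so $u$ is flat. Since $f\in\cA(w_0)$, Theorem \ref{est} gives $u\in\cA(w_0)$.

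\subsection{Polyhomogeneity}

We show that $u$ lies in all five spaces $\cP_F$; clearly $f$ does. The basic observation is that if $v\in\cA(w)$ and $Pv\in\cP_F$, then Lemma \ref{ode} and \eqref{central} give a $\pi$ with
\begin{equation}\label{gain}
P\,\pi(V_F)v=\pi(V_F)Pv+[P,\pi(V_F)]v\in\cA(\rho_Fw).
\end{equation}
Suppose that Theorem \ref{est} applies to $\pi(V_F)v$ with the weight $\rho_F^mw$, where $0<m\le1$. Then $v$ has an $m$-expansion at $F$, by Lemma \ref{ode}(a).

\subsubsection{The face $F_{1010,2}$}

Let $F=F_{1010,2}$. Suppose that $u$ has a $j$-expansion at $F$, with remainder $v\in\cA(c^jw_0)$; this is trivial for $j=0$. Then $Pv=f-P(u-v)\in\cP_F$. Theorem \ref{est} applies to the weight $c^{j+1}w_0$, so \eqref{gain} gives a $1$-expansion of $v$, and hence a $(j+1)$-expansion of $u$. Thus $u\in\cP_F$.

\subsubsection{The faces $F_{1001}$ and $F_{0101}$}

For either matching pair $(F,G)$, with $\cP=\cP_F\cap\cP_G$, it suffices to prove that
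\begin{equation}\label{goal}
u\in\cP+\cA\big((\rho_F\rho_G)^mw_0\big)
\end{equation}
for arbitrarily large $m$. Indeed, the summand in $\cP$ then lies in $\cA(w_0)$. By Lemma \ref{ode}(b) it has $m$-expansions at both faces relative to $w_0$, and therefore so does $u$. Note that \eqref{goal} holds for $m=0$, and that every $v\in u+\cP$ satisfies $Pv\in\cP$.

Take $(F,G)=(F_{1001},F_{0101})$, so that $\rho_F\rho_G=\theta q=r'$. Suppose that $v\in u+\cP$ lies in $\cA(w)$, where $w=(r')^mw_0$. Theorem \ref{est} applies to the weight $\theta^\delta w$, so by \eqref{gain} $v$ has a $\delta$-expansion at $F$. By Lemma \ref{match}, we may change $v$ by an element of $\cP$ so that $v\in\cA(\theta^\delta w)$.

Theorem \ref{est} also applies to $q^\delta\theta^\delta w=(r')^{m+\delta}w_0$. So the new $v$ has a $\delta$-expansion at $G$, and Lemma \ref{match} gives \eqref{goal} for $m+\delta$. By induction, $u\in\cP$.

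\subsubsection{The faces $F_{1010}$ and $F_{0110}$}

Take $(F,G)=(F_{1010},F_{0110})$, so that $\rho_F\rho_G=a\theta'=x'/c$. Exchanging $z$ and $z'$ is a diffeomorphism of $X$ which carries $F_{1001}$ to $G$. Near these two faces $u=x'^nH$, and $H(z,z',t)=H(z',z,t)^*$. So the previous step already gives $u\in\cP_G$.

Suppose that $v\in u+\cP$ lies in $\cA(w)$, where $w=(x'/c)^mw_0$. Since $v\in\cP_G$, it has a $1$-expansion at $G$ by Lemma \ref{ode}(b). By Lemma \ref{match}, we may assume that $v\in\cA(\theta'w)$. For the polynomial in \eqref{gain}, both $P\pi(V_F)v$ and $a^2\pi(V_F)v$ then lie in $\cA(a\theta'w)$. Theorem \ref{est} applies to the weight $a\theta'w=(x'/c)^{m+1}w_0$, now with $\nu<0$. So $v$ has a $1$-expansion at $F$, and Lemma \ref{match} gives \eqref{goal} for $m+1$.

We have shown that $u$ is polyhomogeneous on $X$ and vanishes to infinite order at the temporal face. Its lift to $\cH$ therefore vanishes to infinite order at $\rho_d=0$. Since $H=Q+x'^{-n}u$, part (i) follows.

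\subsection{Leading terms}

\subsubsection{The two heat kernels}

We have $|x^{-2}f|\le Cx'^{-2}$, and $f=0$ for $t\ge x'^2$. By \eqref{sup}, $u$ is bounded. Its exponents are real, so $u$ and its $\cV$-derivatives are continuous on $X$. Hence $H$ restricts to $F_{0101}$ and $\ep^nH$ restricts to $F_{1010,2}$, and the restrictions solve the heat equations of $\Delta_0$ and $\Delta_Z$.

Apply the first restriction to $\varphi\in C_c^\infty(M_0^\circ;E)$. We obtain a solution $U(t)$ with $U(0)=\varphi$, for which $x\nabla U$ and all $\partial_t^jU$ are bounded. Since $n\ge3$, $x^{-2}$ is integrable, and cutting $U$ off at $x\sim\eta$ changes it by a section of energy $O(\eta^{n-2})$. So $U(t)$ is in the closure of $C_c^\infty$ for the quadratic form of $\Delta_0$. As $\Delta_0U=-\partial_tU\in L^2$, it lies in the Friedrichs domain. By uniqueness for the $L^2$ Cauchy problem, $U(t)=e^{-t\Delta_0}\varphi$. The restriction is therefore $H_0$.

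On $F_{1010,2}$ we have $t/c^2\le\tau r^2$. Thus for bounded $\tau$, and $z'$ in a compact subset of $Z$, the section $u$ and its derivatives decay rapidly as $r\to0$. The same argument identifies the second restriction with $H_Z$.

\subsubsection{The remaining faces}

Let $v\ne0$ be a polyhomogeneous $\Delta_Z$-harmonic section on $Z$. Since $|v|^2$ is subharmonic, $v$ does not tend to zero at infinity. Its leading term $r^{-\zeta}(\log r)^je(y)$ satisfies $I(\zeta)e=0$. So $\zeta$ is a non-negative indicial root, and
\begin{equation}\label{growth}
\zeta\ge\gamma_0 .
\end{equation}
In particular the harmonic extension $\cE$ is unique.

Now let $U\ne0$ be a polyhomogeneous solution of $PU=0$ on $\cS\times(0,T)$, with real exponents, which is locally bounded near $M_0^\circ$. Let $x^\gamma(\log x)^kU_*$ be its leading term at $\bar Z$. Then $U_*$ is continuous on $\bar Z$. Since $x=\ep/r$, the equation shows that $r^{-\gamma}U_*$ is $\Delta_Z$-harmonic for each $t$. By \eqref{growth}, $\gamma\ge\gamma_0$, and $U_*|_Y\not\equiv0$ if $\gamma=\gamma_0$.

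In the latter case $k=0$. Otherwise let $e_j$ be the coefficient of $x^{\gamma_0}(\log x)^j$ in $U|_{M_0}$, so that $e_k=U_*|_Y$. By \eqref{ind},
\[
I(\gamma_0)e_k=0,\qquad I(\gamma_0)e_{k-1}=k(2\gamma_0+n-2)\,e_k .
\]
As $I(\gamma_0)$ is self-adjoint, pairing the second equation with $e_k$ gives $e_k=0$, a contradiction. In all cases, then, $x^{-\gamma_0}U$ is continuous on $\cS$, and
\[
\ep^{-\gamma_0}U\to\cE(U|_{M_0})\quad\text{on }Z .
\]

Apply this to $U=H(\cdot,z',\cdot)$ with $z'\in M_0^\circ$ fixed. This gives the leading term at $F_{1001}$, and by symmetry at $F_{0110}$. We may then apply it to $U=\ep^{-\gamma_0}H(\cdot,z',\cdot)$ with $z'\in Z$ fixed, which gives the leading term at $F_{1010}$.

Finally, $(c\rho_d)^n(a^2\theta\theta')^{-\gamma_0}H$ is polyhomogeneous with real exponents and is bounded near each interior point of each face. It is therefore continuous on $\cH$. Since $a^2\theta\theta'=xx'/c^2$, this proves (ii).

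\subsection{The error term}

Subtract from $u$ its $m$-expansion at one face, subtract from the remainder its $m$-expansion at the next face, and so on. By Lemma \ref{ode}, the final remainder lies in $\cA(\ep^mw_0)$. Since $c,x,x'\ge\ep/C$, its $N$th $t$-derivative is $O(\ep^{N+n})$ when $m$ is large. Taylor's theorem at $t=0$ gives the first assertion of (iii).

For the second, a collar of $M_0$ in $\cS$ identifies $K$ with a subset of $M_\ep$, and parallel transport identifies the bundles. Let $W$ be a $b$-vector field on $\cS$ with $W\ep=\ep$ which is tangent to the collar lines near $M_0$, and let it act in both variables. It equals $\ep\partial_\ep$ on $K\times K$. As an ordinary vector field $W$ vanishes on $M_0$, so $[P,W]\in r\cL$.

Put $v=H-Q$ and $\omega(t)=\min(1,t)^N$, and let $z'\in K$. The following bounds hold for all $t>0$. The source $Pv=x'^{-n}f$ is flat, smooth in $\ep$, and supported in a fixed compact subset of $M_0^\circ\times[0,\infty)$. So \eqref{sup} gives $v=O(\omega)$. The interior estimates \eqref{int} also apply to the nondecreasing function $\omega$, and give $\cL v=O(\omega)$. Hence
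\[
PWv=WPv+[P,W]v=O(r\omega),\qquad\text{that is,}\qquad(\partial_t+\Delta_\ep)Wv=O(\ep x^{-3}\omega).
\]
For $z\in K$, Duhamel's formula and the symmetry of $H$ give
\[
|Wv(z,z',t)|\le C\ep\,\omega(t)\int_0^t\!\!\int_{M_\ep}|(Q+v)(\cdot,z,t_1)|\,x^{-3}\,dV\,dt_1 .
\]
Here $Q(\cdot,z,t_1)$ is bounded in $L^1$ and supported where $x$ is bounded below. Also $v(\cdot,z,t_1)$ is bounded, and
\[
\int_{M_\ep}x^{-3}\,dV\le C+C\int_\ep^1x^{n-4}\,dx\le C\ell(\ep).
\]
Thus $|\partial_\ep v|\le C\ell(\ep)\,t\,\omega(t)$ on $K\times K$, and $t\omega(t)\le t^N$ for $N\ge1$. Integrating from $\ep=0$, where $v=H_0-Q_0$, completes the proof of Theorem \ref{main}. \qed

\section{Spectral Convergence}

Fix $t>0$. By Theorem \ref{main}, the kernels $H_\ep(t)$ are uniformly bounded and converge to $H_0(t)$ locally uniformly on $M_0^\circ\times M_0^\circ$. The subset $\{x<\eta\}$ of $M_\ep$ has volume $O(\eta^n)$. Therefore
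\[
\sum_je^{-2t\lambda_j(\ep)}=\iint|H_\ep(t)|^2\longrightarrow\iint|H_0(t)|^2<\infty .
\]
So $e^{-t\Delta_0}$ is Hilbert--Schmidt, the spectrum of $\Delta_0$ is discrete, and the limit equals $\sum_je^{-2t\lambda_j(0)}$. When the Laplace transforms of positive measures on $[0,\infty)$ converge for all $t>0$, their distribution functions converge at each continuity point of the limit \cite[\S XIII.1]{feller}. Applied to the eigenvalue counting measures, this proves Theorem \ref{spec}. \qed

\medskip
\noindent\textbf{Remark.} Small eigenvalues are the only obstruction to uniform convergence at large times. Suppose that $\dim\ker\Delta_\ep=\dim\ker\Delta_0$ for small $\ep$. By Theorem \ref{spec}, the nonzero eigenvalues are then bounded below by some $\lambda>0$. The eigensection expansion and the bound on $H_\ep(1)$ give $|H_\ep(t)-H_\ep(T)|\le Ce^{-\lambda T}$ for $t\ge T\ge1$ and small $\ep\ge0$. Hence $H_\ep\to H_0$ uniformly on $K\times K\times[1,\infty)$.

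\appendix
\section{Examples on a flat torus}

Let $M_0$ be a flat torus blown up at a point $o$, and let $Z=\R^n$. Then every $M_\ep$ is the torus itself. We begin with the scalar Laplacian, for which $H_\ep=H_0$.

\medskip
\noindent\textbf{The missing face.} In flat coordinates centered at $o$, put $z=\ep\xi$ and $z'=\ep\xi'$ with $\xi\ne\xi'$. Near such a point with $\ep=t=0$, the heat space of \cite{row} has coordinates $(\ep,t,\xi,\xi')$. Up to a smooth term which is $O(t^\infty)$,
\[
H_\ep=(4\pi t)^{-n/2}\exp\big(-\ep^2|\xi-\xi'|^2/4t\big).
\]
This vanishes to infinite order at $t=0$ for each $\ep>0$. If it were polyhomogeneous in $(\ep,t)$, its restriction to $\ep=0$ would do so too. But that restriction is $(4\pi t)^{-n/2}$. A change of density convention multiplies the kernel by powers of defining functions and does not affect this argument.

\medskip
\noindent\textbf{The leading orders.} For $t>0$, the kernel tends to $H_0(o,z',t)>0$ at $F_{1001}$, so it does not vanish there. At $F_{1010}$ it tends to $H_0(o,o,t)>0$, which is constant in space and so is not a $b$-heat kernel.

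\medskip
\noindent\textbf{The error bound.} Now add the potential $R=\ep(\ep^2+|z|^2)^{-3/2}\chi(|z|)$, with $\chi\ge0$. Then $x^2R$ is smooth on $\cS$ and vanishes on $M_0$, so $\Delta_0$ is unchanged. For $\ep>0$ the operator $\Delta_\ep$ is strictly positive. As $t\to\infty$, therefore, $H_\ep\to0$ while $H_0\to1/\mathrm{vol}(M_0)$. So the bound $C\ep t^N$ cannot hold for all time with $N=0$.

Finally, for $z,z'\ne o$, Duhamel's formula gives
\[
\frac{(H_0-H_\ep)(z,z',t)}\ep=\int_0^t\!\!\int H_0(z,\xi,t-t_1)\,\frac{\chi(|\xi|)}{(\ep^2+|\xi|^2)^{3/2}}\,H_\ep(\xi,z',t_1)\,d\xi\,dt_1 .
\]
The kernels are positive, and $H_\ep\to H_0$ away from $o$. When $n=3$, the function $|\xi|^{-3}$ is not locally integrable, so Fatou's lemma shows that the right side tends to infinity as $\ep\to0$. Since $Q_\ep-Q_0=O(\ep)$ at a fixed point $(z,z',t)$, the error in (iii) is not $O(\ep)$ in dimension three.

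\begin{thebibliography}{99}

\bibitem{ars} P. Albin, F. Rochon and D. Sher, \emph{A Cheeger--M\"uller theorem for manifolds with wedge singularities}, Anal. PDE 15 (2022); arXiv:1807.02178.

\bibitem{bgv} N. Berline, E. Getzler and M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{cc} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below, III}, J. Differential Geom. 54 (2000), 37--74.

\bibitem{ding} Y. Ding, \emph{Heat kernels and Green's functions on limit spaces}, Comm. Anal. Geom. 10 (2002), 475--514.

\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{gh} C. Guillarmou and A. Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds, I}, Math. Ann. 341 (2008), 859--896.

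\bibitem{hsu} H. Hess, R. Schrader and D. Uhlenbrock, \emph{Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. 15 (1980), 27--37.

\bibitem{kon} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

\bibitem{mnp} V. Maz'ya, S. Nazarov and B. Plamenevskij, \emph{Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains}, Birkh\"auser, 2000.

\bibitem{edge} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations 16 (1991), 1615--1664.

\bibitem{mm} R. Mazzeo and R. Melrose, \emph{Analytic surgery and the eta invariant}, Geom. Funct. Anal. 5 (1995), 14--75.

\bibitem{mr} R. Mazzeo and J. Rowlett, \emph{A heat trace anomaly on polygons}, Math. Proc. Cambridge Philos. Soc. 159 (2015); arXiv:0901.0019.

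\bibitem{mcd} P. McDonald, \emph{The Laplacian for spaces with cone-like singularities}, thesis, MIT, 1990.

\bibitem{mel92} R. Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Internat. Math. Res. Notices (1992), no. 3, 51--61.

\bibitem{mel93} R. Melrose, \emph{The Atiyah--Patodi--Singer Index Theorem}, A K Peters, 1993.

\bibitem{moo} E. Mooers, \emph{Heat kernel asymptotics on manifolds with conic singularities}, J. Anal. Math. 78 (1999), 1--36.

\bibitem{row} J. Rowlett, \emph{Spectral geometry and asymptotically conic convergence}, arXiv:math/0701383 (January 2007); revised version in Comm. Anal. Geom. 16 (2008), 735--798.

\bibitem{sher1} D. Sher, \emph{The heat kernel on an asymptotically conic manifold}, Anal. PDE 6 (2013), 1755--1791; correction, Anal. PDE 13 (2020), 943--944.

\bibitem{sher2} D. Sher, \emph{Conic degeneration and the determinant of the Laplacian}, J. Anal. Math. 126 (2015); arXiv:1208.1809.

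\end{thebibliography}
\end{document}
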